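# A short proof that the representations $T_{z,w}$ of the infinite-dimensional unitary group are disjoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorin proved that Olshanski's representations $T_{z,w}$ are disjoint by analysing random paths in the Gelfand–Tsetlin graph. We derive his theorem from one pointwise inequality: the geometric mean of two different $zw$-measures on signatures of length $N$ is at most $CN^{-\varepsilon}$ times a third $zw$-measure. The proof needs only one of the two parameters to differ. A separate argument by analytic continuation extends the theorem to all complex parameters.

## 1. Previous work and results

Olshanski [Ol] constructed unitary representations $T_{z,w}$ of $U(\infty)\times U(\infty)$, for $z,w\in\mathbb C$, as inductive limits of the biregular representations in $L^2(U(N))$. Two representations are *disjoint* if they have no equivalent nonzero subrepresentations. Call a pair $(z,w)$ *standard* if
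$$z,w\notin\mathbb Z,\qquad \Re(z+w)>-\tfrac12 .$$

**Theorem (Gorin [G, Theorem 1]).** *Let $(z,w)$ and $(z',w')$ be standard pairs with $\{z,\bar z\}\ne\{z',\bar z'\}$ and $\{w,\bar w\}\ne\{w',\bar w'\}$. Then $T_{z,w}$ and $T_{z',w'}$ are disjoint.*

The statement in [G] displays the condition on the real part only for $(z,w)$, but the proof uses it for both pairs. Theorem B below needs it for neither.

Gorin's proof is the only one I know of. It develops ideas of Kerov, Olshanski and Vershik [KOV], who proved the analogous theorem for the infinite symmetric group. Gorin suggested that it should suffice for one parameter to differ [G, end of §5], and noted that his methods do not apply when $\Re(z+w)\le-\frac12$. The spectral decomposition of $T_{z,w}$ was described by Borodin and Olshanski [BO2] for standard pairs and by Osinenko [Os] for integer parameters.

We work under the weaker hypothesis
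$$\{z,\bar z\}\ne\{z',\bar z'\}\quad\textbf{or}\quad\{w,\bar w\}\ne\{w',\bar w'\}.\tag{$*$}$$
Let $M_N^{z,w}$ be the $zw$-measure on signatures of length $N$, recalled in §2.

**Theorem A.** *Let $(z,w)$ and $(z',w')$ be standard pairs satisfying $(*)$. There are a standard pair $(u,v)$ and constants $C,\varepsilon>0$ such that*
$$\sqrt{M_N^{z,w}(\lambda)\,M_N^{z',w'}(\lambda)}\ \le\ C\,N^{-\varepsilon}\,M_N^{u,v}(\lambda)\qquad\text{for all $N$ and $\lambda$.}\tag{1}$$
*Consequently, $T_{z,w}$ and $T_{z',w'}$ are disjoint.*

**Theorem B.** *The representations $T_{z,w}$ and $T_{z',w'}$ are disjoint for all complex $z,w,z',w'$ satisfying $(*)$.*

Theorem A contains Gorin's theorem, and its whole proof is §3. Section 4 is needed only for Theorem B.

**What is new.** The new points are inequality (1), the resulting proof, and the wider range of parameters. The proof in [G] passes through spectral measures to measures on infinite paths. It then needs:

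- a martingale criterion for singularity;
- a family of surgeries on paths;
- hypergeometric bounds on transition probabilities, to show that the surgeries are usually possible;
- a proof that almost no path stays inside thick hooks.

None of this is used here, and neither is the classification of characters of $U(\infty)$. We use the arithmetic–geometric mean inequality, Stirling's formula and a bound on a harmonic sum. The only input beyond those of [G] is the value of the normalizing constant in Olshanski's formula for $M_N^{z,w}$.

**Borrowed ideas.** Proving singularity through the Hellinger affinity $\sum\sqrt{MM'}$ goes back to Kakutani [K]. Borodin and Olshanski [BO1, §3] applied this to Hua–Pickrell measures, where the geometric mean of two densities is proportional to the density with the averaged parameter. That identity fails in general for $zw$-measures. Our substitute is to average the polynomials $|z+x|^2$ and then perturb their constant terms. Product formulas of the type (4) below appear in [BO3, §4.7], and the particle–hole picture behind Lemma 1 is from [BO2].

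## 2. What we use about $T_{z,w}$

A *signature* of length $N$ is a sequence of integers $\lambda=(\lambda_1\ge\dots\ge\lambda_N)$. The set of these is $\mathbb{GT}_N$. Write $\chi^\lambda$ and $\operatorname{Dim}\lambda$ for the character and dimension of the corresponding irreducible representation of $U(N)$. Put $\lambda^*=(-\lambda_N,\dots,-\lambda_1)$ and $G_N=U(N)\times U(N)$.

Theorem A uses only the following description of a single representation [Ol, Introduction (f) and §6; cyclicity is Proposition 6.9].

*For a standard pair $(z,w)$, the representation $T_{z,w}$ has a cyclic unit vector $\xi$ such that*
$$\langle T_{z,w}(U,1)\xi,\xi\rangle=\sum_{\lambda\in\mathbb{GT}_N}M_N^{z,w}(\lambda)\,\frac{\chi^\lambda(U)}{\operatorname{Dim}\lambda},\qquad U\in U(N).\tag{2}$$
*Here $M_N^{z,w}$ is the probability measure*
$$M_N^{z,w}(\lambda)=\frac{(\operatorname{Dim}\lambda)^2}{S_N}\prod_{i=1}^N\frac1{|\Gamma(z+i-\lambda_i)\,\Gamma(w+N+1-i+\lambda_i)|^{2}},\tag{3}$$
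*with*
$$S_N=\prod_{k=1}^N\frac{\Gamma(k+2\Re(z+w))}{\Gamma(k)\,|\Gamma(k+z+w)\,\Gamma(k+z+\bar w)|^2}.$$

## 3. Proof of Theorem A

### Step 1. Rewriting the measure

For real $x$ put
$$q_z(x)=|z+x|^2=x^2+2x\,\Re z+|z|^2 .$$
Condition $(*)$ says that $q_z\ne q_{z'}$ or $q_w\ne q_{w'}$. For $f:\mathbb Z\to(0,\infty)$ and $\lambda\in\mathbb{GT}_N$ put
$$[f]_\lambda=\prod_{i=1}^N\ \prod_{x=i-\lambda_i}^{i-1}f(x).$$
As usual, $\prod_{x=a}^{b-1}$ means $1$ if $a=b$, and $\big(\prod_{x=b}^{a-1}\big)^{-1}$ if $a>b$. The expression $[f]_\lambda$ is multiplicative in $f$. By $\Gamma(s+1)=s\Gamma(s)$, formula (3) becomes
$$M_N^{z,w}(\lambda)=M_N^{z,w}(0)\,(\operatorname{Dim}\lambda)^2\,[q_z]_\lambda\,[q_w]_{\lambda^*}.\tag{4}$$

At the zero signature, (3) gives $M_N^{z,w}(0)=\prod_{k=1}^N a_k(z,w)$, where
$$a_k(z,w)=\frac{|\gamma_k(z,w)|^2}{\gamma_k(z+\bar w,\bar z+w)},\qquad \gamma_k(s,t)=\frac{\Gamma(k)\,\Gamma(k+s+t)}{\Gamma(k+s)\,\Gamma(k+t)}.$$
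Stirling's formula gives $\gamma_k(s,t)=1+st/k+O(k^{-2})$. Since $2\Re(zw)-|z+\bar w|^2=-|z|^2-|w|^2$, we get
$$a_k(z,w)=1-\frac{|z|^2+|w|^2}{k}+O(k^{-2}),\qquad\text{so}\qquad M_N^{z,w}(0)\asymp N^{-|z|^2-|w|^2}.\tag{5}$$
Here $\asymp$ means that the ratio lies between two positive constants independent of $N$.

### Step 2. A uniform bound on products

**Lemma 1.** *Let $f,g:\mathbb Z\to(0,\infty)$ both be $1+O(x^{-2})$ as $|x|\to\infty$. Suppose that $\prod_{x\in\mathbb Z}f(x)<1$ and $\prod_{x\in\mathbb Z}g(x)<1$. Then $[f]_\lambda[g]_{\lambda^*}$ is bounded above uniformly in $N$ and $\lambda\in\mathbb{GT}_N$.*

*Proof.* Put $\alpha=-\sum_x\log f(x)>0$ and $\beta=-\sum_x\log g(x)>0$. Since $\log f(x)=O(x^{-2})$,
$$F(x):=\sum_{y\ge x}\log f(y)=-\alpha\,\mathbf 1_{x\le0}+R(x),\qquad |R(x)|\le\frac{c_f}{1+|x|},$$
where $c_f$ depends only on $f$.

The set $X=\{i-\lambda_i:1\le i\le N\}$ consists of $N$ distinct integers. Suppose that $d_+$ of them are $\le0$ and $d_-$ of them are $>N$, and put $d=d_++d_-$. Then
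$$\log[f]_\lambda=\sum_{x\in X}F(x)-\sum_{x=1}^NF(x)=-\alpha d_++\sum_{x\in X}R(x)-\sum_{x=1}^NR(x).$$
In the last two sums the common terms cancel. The remaining terms are indexed by the symmetric difference of $X$ and $\{1,\dots,N\}$, which has $2d$ elements. The sum of $1/(1+|x|)$ over any $2d$ distinct integers is at most $2\sum_{j=1}^d1/j$. Hence
$$\log[f]_\lambda\le-\alpha d_++2c_f\sum_{j=1}^d\frac1j .$$

Replacing $\lambda$ by $\lambda^*$ replaces $X$ by $N+1-X$, which exchanges $d_+$ and $d_-$. Adding the corresponding bound for $g$ gives
$$\log\big([f]_\lambda[g]_{\lambda^*}\big)\le-\min(\alpha,\beta)\,d+2(c_f+c_g)\sum_{j=1}^d\frac1j .$$
The right side is bounded above over all $d\ge0$. ∎

### Step 3. Choosing the third pair

**Lemma 2.** *Let $z,w,z',w'\in\mathbb C$ satisfy $(*)$. There are nonreal numbers $u,v$ and $\varepsilon>0$ such that*
$$\Re(u+v)=\frac{\Re(z+w)+\Re(z'+w')}2,\qquad |u|^2+|v|^2=\frac{|z|^2+|w|^2+|z'|^2+|w'|^2}2-\varepsilon,\tag{6}$$
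*and such that the functions*
$$f=\frac{\sqrt{q_zq_{z'}}}{q_u},\qquad g=\frac{\sqrt{q_wq_{w'}}}{q_v}$$
*are $1+O(x^{-2})$ and satisfy $\prod_{x\in\mathbb Z}f(x)<1$ and $\prod_{x\in\mathbb Z}g(x)<1$.*

*Proof.* By symmetry we may assume $q_z\ne q_{z'}$. The polynomial $m=(q_z+q_{z'})/2$ has no real zero, since a zero at $x$ would force $z=z'=-x$. Every monic real quadratic without real zeros equals $q_s$ for some nonreal $s$. So for $0<2\varepsilon<\min_{\mathbb R}m$ we can choose nonreal $u,v$ with
$$q_u=\frac{q_z+q_{z'}}2-2\varepsilon,\qquad q_v=\frac{q_w+q_{w'}}2+\varepsilon .$$
Comparing coefficients gives (6). The expansion $q_s(x)=x^2\big(1+2\Re s/x+O(x^{-2})\big)$ shows that $f$ and $g$ are $1+O(x^{-2})$, because the terms of order $1/x$ cancel.

By the arithmetic–geometric mean inequality, $g(x)<1$ for every $x$, so $\prod g<1$. For $f$, write
$$\prod_{x\in\mathbb Z}f(x)=\prod_{x\in\mathbb Z}\frac{\sqrt{q_z(x)q_{z'}(x)}}{m(x)}\ \cdot\ \prod_{x\in\mathbb Z}\Big(1-\frac{2\varepsilon}{m(x)}\Big)^{-1}.$$
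The first product does not depend on $\varepsilon$. It is less than $1$ by the same inequality, because $q_z$ and $q_{z'}$ differ at some integer. The second product tends to $1$ as $\varepsilon\to0$, because $\sum_x1/m(x)<\infty$. So any sufficiently small $\varepsilon$ works. ∎

Now let $(z,w)$ and $(z',w')$ be standard. Then $f$ and $g$ are positive on $\mathbb Z$, and $(u,v)$ is standard by (6). By (4),
$$\frac{\sqrt{M_N^{z,w}(\lambda)M_N^{z',w'}(\lambda)}}{M_N^{u,v}(\lambda)}=\frac{\sqrt{M_N^{z,w}(0)M_N^{z',w'}(0)}}{M_N^{u,v}(0)}\cdot[f]_\lambda[g]_{\lambda^*}.$$
The fraction on the right is $O(N^{-\varepsilon})$ by (5) and (6). The remaining product is bounded by Lemma 1. This proves (1). Since $M_N^{u,v}$ is a probability measure, summing over $\lambda$ gives
$$\sum_{\lambda\in\mathbb{GT}_N}\sqrt{M_N^{z,w}(\lambda)M_N^{z',w'}(\lambda)}\le CN^{-\varepsilon}.\tag{7}$$

### Step 4. Every intertwiner vanishes

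In any unitary representation $T$ of $U(\infty)\times U(\infty)$, let
$$P_\lambda=\operatorname{Dim}\lambda\int_{U(N)}\overline{\chi^\lambda(U)}\,T(U,1)\,dU,\qquad\lambda\in\mathbb{GT}_N,$$
be the isotypic projections of $U(N)\times\{1\}$. They are mutually orthogonal, sum to the identity, and commute with $T(G_N)$.

Let $A$ be a bounded intertwiner from $T_{z,w}$ to $T_{z',w'}$. Then $AP_\lambda=P_\lambda A$. Hence, for all vectors $\eta,\eta'$ in the two spaces and all $N$,
$$|\langle A\eta,\eta'\rangle|=\Big|\sum_{\lambda\in\mathbb{GT}_N}\langle AP_\lambda\eta,P_\lambda\eta'\rangle\Big|\le\|A\|\sum_{\lambda\in\mathbb{GT}_N}\|P_\lambda\eta\|\,\|P_\lambda\eta'\|.\tag{8}$$

Take $\eta=T_{z,w}(h)\xi$ and $\eta'=T_{z',w'}(h')\xi'$, where $\xi,\xi'$ are the cyclic vectors and $h,h'$ are any group elements. For large $N$ we have $h,h'\in G_N$. Then (2) and the orthogonality of characters give
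$$\|P_\lambda\eta\|^2=\|P_\lambda\xi\|^2=M_N^{z,w}(\lambda),\qquad\|P_\lambda\eta'\|^2=M_N^{z',w'}(\lambda).$$
Letting $N\to\infty$ in (8) and using (7), we get $\langle A\eta,\eta'\rangle=0$. By cyclicity, $A=0$.

An equivalence between nonzero subrepresentations, extended by zero on the orthogonal complement, would be a nonzero bounded intertwiner. So $T_{z,w}$ and $T_{z',w'}$ are disjoint. This proves Theorem A, and with it Gorin's theorem. ∎

**Remark.** Inequality (7) also gives the mutual singularity of the path measures studied in [G], whose level-$N$ marginals are $M_N^{z,w}$ and $M_N^{z',w'}$. A measure dominated by both has total mass at most $\sum_\lambda\min\big(M_N^{z,w}(\lambda),M_N^{z',w'}(\lambda)\big)\le CN^{-\varepsilon}$ for every $N$, so it is zero.

## 4. All complex parameters: proof of Theorem B

For general parameters the vector $\xi$ may not exist, or may not be cyclic. We use instead the vectors of $L^2(U(n))$ for large $n$.

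### The construction of $T_{z,w}$

We recall the definition from [Ol, §3]. Let $H_k=L^2(U(k))$, with the two-sided action of $G_k$. For $k\ge2$ and almost every $U\in U(k)$, write
$$U=\begin{pmatrix}U_0&b\\ c&\zeta\end{pmatrix},\qquad \zeta=U_{kk},\qquad \pi_k(U)=U_0-b(1+\zeta)^{-1}c\in U(k-1).$$
Under Haar measure, $\pi_k(U)$ is Haar distributed and independent of $\zeta$. The law $\nu_k$ of $\zeta$ has density proportional to $(1-|\zeta|^2)^{k-2}$ on the unit disc.

When $k+2\Re(z+w)>0$, the function $\psi_{z,w}(\zeta)=(1+\zeta)^z(1+\bar\zeta)^w$ lies in $L^2(\nu_k)$. The formula
$$(J_k\varphi)(U)=\varphi(\pi_k(U))\,\frac{\psi_{z,w}(\zeta)}{\|\psi_{z,w}\|_{L^2(\nu_k)}}$$
then defines a $G_{k-1}$-equivariant isometry $H_{k-1}\to H_k$. The representation $T_{z,w}$ is the inductive limit along these maps. For a standard pair, the vector $\xi$ of §2 lies in every $H_k$.

### An analogue of (4)

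Fix $n$, and let $(z,w)$ range over the polydisc $\mathcal D_n=\{|z|,|w|<n/4\}$. There $J_k$ is defined for every $k>n$.

By the Peter–Weyl theorem, $H_n$ is the orthogonal sum of the irreducible $G_n$-modules $E_\mu=P_\mu H_n$, for $\mu\in\mathbb{GT}_n$. Let $N>n$ and $\lambda\in\mathbb{GT}_N$. By Schur's lemma, the number $\|P_\lambda\eta\|^2$, computed in $T_{z,w}$, is the same for all unit vectors $\eta\in E_\mu$. Call it $p^{z,w}(\mu,\lambda)$. Its sum over $\lambda\in\mathbb{GT}_N$ is $1$.

Let $r(\mu,\lambda)$ be the dimension of the $\mu$-isotypic component of the representation $\lambda$ restricted to $U(n)$, divided by $\operatorname{Dim}\lambda$. If $r(\mu,\lambda)=0$, then $P_\lambda P_\mu=0$ and $p^{z,w}(\mu,\lambda)=0$. So assume $r(\mu,\lambda)>0$.

The branching rule then gives $\lambda_i\ge\mu_i$ and $\lambda_i^*\ge\mu_i^*$ for $i\le n$. Therefore, in
$$[f]_{\lambda/\mu}:=\frac{[f]_\lambda}{[f]_\mu}=\prod_{i\le n}\ \prod_{x=i-\lambda_i}^{i-\mu_i-1}f(x)\ \cdot\prod_{n<i\le N}\ \prod_{x=i-\lambda_i}^{i-1}f(x),$$
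each value $f(x)$ with $x\le n$ has a nonnegative exponent. The last expression thus makes sense when some of these values vanish, and it is nondecreasing in each of them. The same holds for $\lambda^*/\mu^*$.

**Lemma 3.** *For all $(z,w)\in\mathcal D_n$,*
$$p^{z,w}(\mu,\lambda)=r(\mu,\lambda)\Big(\frac{\operatorname{Dim}\lambda}{\operatorname{Dim}\mu}\Big)^2\,[q_z]_{\lambda/\mu}\,[q_w]_{\lambda^*/\mu^*}\prod_{k=n+1}^Na_k(z,w).\tag{9}$$

*Proof.* First let $(z,w)$ be standard. Then $P_\mu\xi\in E_\mu$ has squared norm $M_n^{z,w}(\mu)>0$. The orthogonal projection $P_\lambda P_\mu$ is given by integration against a complex measure on $U(N)$. Its normalized trace is $r(\mu,\lambda)$ in the irreducible representation $\lambda$, and zero in all the others. So (2) gives $\|P_\lambda P_\mu\xi\|^2=r(\mu,\lambda)M_N^{z,w}(\lambda)$. Hence
$$p^{z,w}(\mu,\lambda)=r(\mu,\lambda)\,\frac{M_N^{z,w}(\lambda)}{M_n^{z,w}(\mu)},$$
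which is (9) by (4).

Standard pairs form a nonempty open subset of the connected set $\mathcal D_n$. It remains to check that both sides of (9) are real-analytic on $\mathcal D_n$.

On the right, $q_z(x)$ and $q_w(x)$ do not vanish for $x>n$. For $k>n$, all gamma functions in $a_k$ have arguments of positive real part, so $a_k$ is positive and real-analytic.

The left side is $\|P_\lambda J_N\cdots J_{n+1}\eta\|^2$, computed in the fixed space $H_N$ for a fixed unit vector $\eta\in E_\mu$. For $k>n$, the map $(z,w)\mapsto\psi_{z,w}\in L^2(\nu_k)$ is holomorphic on $\mathcal D_n$, by dominated convergence. So $J_k$ is a holomorphic operator-valued function divided by a positive real-analytic function. Thus the left side is real-analytic too. ∎

### Conclusion

Let $z,w,z',w'$ satisfy $(*)$, and take $u,v,\varepsilon,f,g$ from Lemma 2. The functions $f$ and $g$ may now have finitely many zeros on $\mathbb Z$. Replace the zero values by small positive numbers, so that the resulting functions $\tilde f,\tilde g$ still have products less than $1$. Lemma 1 applies to them.

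Take any $n$ so large that $\mathcal D_n$ contains $(z,w)$, $(z',w')$ and $(u,v)$. All zeros of $f$ and $g$ then lie in $x\le n$. Fix $\mu\in\mathbb{GT}_n$. Whenever $r(\mu,\lambda)>0$, Lemma 3 gives
$$\frac{\sqrt{p^{z,w}(\mu,\lambda)\,p^{z',w'}(\mu,\lambda)}}{p^{u,v}(\mu,\lambda)}\le\frac{[\tilde f]_\lambda[\tilde g]_{\lambda^*}}{[\tilde f]_\mu[\tilde g]_{\mu^*}}\prod_{k=n+1}^N\frac{\sqrt{a_k(z,w)\,a_k(z',w')}}{a_k(u,v)}\le C_\mu N^{-\varepsilon}.$$
The last step uses Lemma 1, identity (6), and the expansion of $a_k$ in (5), which holds for all complex parameters. The constant $C_\mu$ does not depend on $N$ or $\lambda$.

Let $A$ be a bounded intertwiner from $T_{z,w}$ to $T_{z',w'}$. Take unit vectors $\eta\in E_\mu$ in the first space and $\eta'\in E_{\mu'}$ in the second, where $\mu,\mu'\in\mathbb{GT}_n$.

- If $\mu\ne\mu'$, then $\langle A\eta,\eta'\rangle=0$, because $AP_\mu=P_\mu A$.
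- If $\mu=\mu'$, then (8) and the last display give $|\langle A\eta,\eta'\rangle|\le\|A\|\,C_\mu N^{-\varepsilon}$ for every $N>n$. So again $\langle A\eta,\eta'\rangle=0$.

As $n$, $\mu$ and $\mu'$ vary, these vectors span dense subspaces of the two inductive limits. Hence $A=0$, and the representations are disjoint. ∎

## References

Section and statement numbers refer to the arXiv versions.

[BO1] A. Borodin, G. Olshanski, *Infinite random matrices and ergodic measures*, Comm. Math. Phys. 223 (2001), 87–123. arXiv:math-ph/0010015.

[BO2] A. Borodin, G. Olshanski, *Harmonic analysis on the infinite-dimensional unitary group and determinantal point processes*, Ann. of Math. 161 (2005), 1319–1422. arXiv:math/0109194.

[BO3] A. Borodin, G. Olshanski, *The Young bouquet and its boundary*, Mosc. Math. J. 13 (2013), 193–232. arXiv:1110.4458.

[G] V. Gorin, *Disjointness of representations arising in harmonic analysis on the infinite-dimensional unitary group*, Funct. Anal. Appl. 44 (2010), 92–105. arXiv:0805.2660.

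[K] S. Kakutani, *On equivalence of infinite product measures*, Ann. of Math. 49 (1948), 214–224.

[KOV] S. Kerov, G. Olshanski, A. Vershik, *Harmonic analysis on the infinite symmetric group*, Invent. Math. 158 (2004), 551–642. arXiv:math/0312270.

[Ol] G. Olshanski, *The problem of harmonic analysis on the infinite-dimensional unitary group*, J. Funct. Anal. 205 (2003), 464–524. arXiv:math/0109193.

[Os] A. Osinenko, *Harmonic analysis on the infinite-dimensional unitary group*, Zap. Nauchn. Sem. POMI 390 (2011), 237–285.
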